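# Exact dimension thresholds for simulation-based tests of high-dimensional means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Zheng, Zhou and Zhou proposed maximum-type tests for high-dimensional means, calibrated by Gaussian simulation from the sample covariance. We give necessary and sufficient conditions on the dimension for these tests to have correct asymptotic size. The conditions cover both of their moment assumptions, allow arbitrary correlations, and are exact including logarithmic factors. The main tool is a new inequality: for a sum of independent centered vectors in $[-b,b]^p$, the expected maximum is within $50\,b\log p$ of its Gaussian counterpart, whatever the covariance.

## 1. Results

Throughout, $\|\cdot\|$ is the maximum norm and $|\cdot|$ is the Euclidean norm. The $g_i$ are independent standard normal variables, independent of the data, and $P^*,E^*$ are conditional on the data.

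### 1.1 The tests

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$. In the one-sample problem the null hypothesis is $EX_1=0$. Put $N=n$ and $\xi_i=X_i/\sqrt n$.

In the two-sample problem we also observe an independent i.i.d. sample $Y_1,\dots,Y_m$, where $n\le m=O(n)$. The null hypothesis is $EX_1=EY_1$, and by translation invariance we take both means to be zero. Put $N=n+m$ and
$$\xi_i=\sqrt{m/(nN)}\,X_i,\qquad \xi_{n+j}=-\sqrt{n/(mN)}\,Y_j .$$
In both problems $\xi_i$ is the $i$th observation times a weight $w_i$, with $\sum w_i^2=1$ and $|w_i|\asymp n^{-1/2}$.

Let $\tilde\xi_i$ be $\xi_i$ centered at the average over its own sample, and set
$$S=\sum_i\xi_i,\qquad S^*=\sum_i g_i\tilde\xi_i,\qquad s_k^2=\sum_i\tilde\xi_{ik}^2,$$
$$T=\max_k|S_k|/d_k,\qquad T^*=\max_k|S_k^*|/d_k .$$
Here $d_k=1$ for the non-studentized test and $d_k=s_k$ for the studentized test; any convention may be used when $s_k=0$. The test rejects when $T>\hat c$, the conditional $(1-\alpha)$-quantile of $T^*$. These are the four tests of [1, Theorems 1 and 3].

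Fix $0<\sigma_-<\sigma_+<\infty$. Let $\mathcal P$ consist of all null laws whose coordinate variances lie in $[\sigma_-^2,\sigma_+^2]$ and whose standardized coordinates $U_k$ satisfy a specified one of the following conditions:

- **(M1)** $E|U_k|^r\le K_0^r$, where $r>2$ and $K_0>1$.
- **(M2)** $E\exp(K_1|U_k|^\gamma)\le K_2$, where $\gamma,K_1>0$ and $K_2>e^{K_1}$.
- **(B)** $|U_k|\le K$, where $K>1$.

Correlations are unrestricted. Along a sequence $p=p_n$, call a test *valid* if $\limsup_n\sup_{\mathcal P}P(T>\hat c)\le\alpha$. Call it *exact* if $\sup_{\mathcal P}|P(T>\hat c)-\alpha|\to0$.

**Theorem 1.** Fix $\alpha\in(0,1)$. For each of the four tests, the following conditions are necessary and sufficient.

| Class | Valid if and only if | Exact if and only if |
|---|---|---|
| (M1) | $p=o(n^{r/2-1})$ | same condition |
| (M2), $\gamma<1$ | $\log p=o(n^{\gamma/(2+\gamma)})$ | $\log p=o\big((n/\log n)^{\gamma/(2+\gamma)}\big)$ |
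| (M2), $\gamma\ge1$ | $\log p=o\big(n^{1/3}(\log n)^{-2/(3\gamma)}\big)$ | same condition |
| (B) | $\log p=o(n^{1/3})$ | same condition |

### 1.2 The comparison inequality

**Theorem 2.** Let $\xi_1,\dots,\xi_n$ be any independent centered vectors in $\mathbb R^p$ with $\|\xi_i\|\le b$. Let $W=\sum\xi_i$ and $Z\sim N(0,\operatorname{Cov}W)$. For every $y\in\mathbb R^p$,
$$\Big|E\max_k(W_k+y_k)-E\max_k(Z_k+y_k)\Big|\le50\,b\log p .$$

The order is optimal. Index the coordinates by $\sigma\in\{\pm1\}^n$, take $y=0$, and let $\xi_{i\sigma}=b\varepsilon_i\sigma_i$ with independent random signs $\varepsilon_i$. The difference is then $(1-\sqrt{2/\pi})\,b\log_2p$.

**Corollary 3.** Suppose in addition that $\operatorname{Var}W_k\ge c>0$ for all $k$. Put $\Delta=b\log^{3/2}(2p)$ and $W^*=\sum g_i\xi_i$. For every closed rectangle $A$,
$$|P(W\in A)-P(Z\in A)|\le C\sqrt\Delta,$$
$$|P^*(W^*\in A)-P(Z\in A)|\le C\sqrt\Delta\,(1+\Theta_A),$$
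where $\Theta_A\ge0$, $E\Theta_A\le(\log 2p)^{-1/2}$, and $C$ depends only on $c$.

### 1.3 Previous results and what is new

**Tests.** The original paper [1] proves that the size tends to $\alpha$ in two cases: under (M1) with $r\ge4$ and $p=O(n^{r/2-1-\delta})$, and under (M2) with $\gamma\ge1/2$ and $\log p=o(n^{1/7})$. It builds on [2].

For bootstrap tests with light tails, the exponent $1/7$ was raised to $1/5$ in [4, 5]. Lopes and Masini [7] obtain nearly $n^{-1/2}$ Gaussian and bootstrap rates, with higher powers of $\log p$. Chernozhukov and Chetverikov [9] treat ordinary and self-normalized multiplier tests. For bounded data at a fixed level, their condition is $\log p=o(n^{1/5})$ under arbitrary correlations. They reach $o(n^{1/3})$ when correlations are bounded away from one.

**Gaussian approximation with the population covariance.** The exponent $1/3$ was conjectured in [3]. Following [6], the best bound for unrestricted covariance is that of Chernozhukov, Chetverikov, Kato and Koike [8]. For unit variances its worst-case form is
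$$C\Delta\Big\{1+\log_+\frac1{b\sqrt{\log(ep)}}\Big\}^{1/2}.$$
It gives the range $\log p=o((n/\log n)^{1/3})$ for bounded data. Under (M2) with $\gamma\ge1$ it gives $\log p=o(n^{1/3}(\log n)^{-(2+\gamma)/(3\gamma)})$; see [9].

Under (M1), Kock and Preinerstorfer [10] located the transition for ordinary sums up to factors $n^{\pm\delta}$. For $r\ge3$, Su and Zhao [11] proved that self-normalized sums are uniformly approximated by their population Gaussian law exactly when $p=o(n^{r/2-1})$. Neither half of that result decides the size of a test with an estimated critical value.

**Contributions.**

1. Theorem 1 raises the exponent for the tests from $1/5$ to $1/3$ for bounded or sub-exponential data with arbitrary correlations. It finds the exact threshold in every class, including $2<r<3$ and all $\gamma>0$. Necessity is proved for the actual rejection probability.
2. Corollary 3 gives the central limit theorem over rectangles for bounded data under $\log p=o(n^{1/3})$, removing the remaining logarithm from the dimension condition of [8].

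We do not prove the error bound linear in $\Delta$ conjectured in [8]. When $\Delta\ll1/\log n$, their rate is better than ours.

Log-sum-exp smoothing with Lindeberg replacement goes back to Chatterjee [12]. Rank-free derivative estimates are central to [6, 8]. Prescribing the law of the maximizing index is an idea of Fernique. The new step here is to perform the replacement in dual variables, where that law is an exact martingale. All replacement errors are then paid for by its total loss of entropy, which is at most $\log p$.

## 2. Proof of Theorem 2

By scaling, take $b=1/25$. We may assume each $\xi_i$ has finite support: replace it by conditional expectations on increasingly fine finite partitions and pass to the limit.

Let $f(x)=\log\sum_k e^{x_k+y_k}$. Since $0\le f(x)-\max_k(x_k+y_k)\le\log p$, it suffices to prove
$$-\tfrac12\log p\le Ef(W)-Ef(Z)\le\log p.\tag{1}$$

Let $\mathcal F$ be the class of functions $F(x)=Ef(x+G)$, where $G$ is a centered, possibly degenerate, Gaussian vector. For $F\in\mathcal F$, the gradient $u=\nabla F$ is a probability vector with positive entries. Write $\psi=\sqrt u$, coordinatewise, and write $\partial_v$ for the derivative in direction $v$.

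### 2.1 Derivative estimates

**Lemma 4.** For $F\in\mathcal F$ and $v,w\in\mathbb R^p$,
$$|\partial_w\partial_v\psi|\le2\|w\|\,|\partial_v\psi|,\tag{2}$$
$$\big|(\partial_v^2u_k/\psi_k)_{k\le p}\big|\le6\|v\|\,|\partial_v\psi|,\tag{3}$$
$$|\partial_w\partial_v^2F|\le8\|w\|\,|\partial_v\psi|^2,\tag{4}$$
$$|\partial_v\psi(x+w)|\le e^{2\|w\|}|\partial_v\psi(x)|.\tag{5}$$

*Proof.* We have $u_k(x)=E\pi_k(x+G)$, where $\pi_k(x)=e^{x_k+y_k-f(x)}$ is log-concave. By Prékopa's theorem, $\ell_k=\log u_k$ is concave. Moreover,
$$|\partial_w\ell_k|\le2\|w\|,\qquad 0\le-\partial_w^2\ell_k\le\|w\|^2 .$$
The first bound is inherited from $\log\pi_k$. For the second, $\partial_w^2f\le\|w\|^2$ shows that $s\mapsto e^{s^2\|w\|^2/2}\pi_k(x+sw)$ is log-convex, and mixtures of log-convex functions are log-convex.

Differentiating $\sum_ku_k=1$ twice gives
$$I:=\sum_ku_k(\partial_v\ell_k)^2=\sum_ku_k(-\partial_v^2\ell_k).$$
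Note that $I=4|\partial_v\psi|^2$. Cauchy–Schwarz for the positive semidefinite form $-\nabla^2\ell_k$ gives $(\partial_w\partial_v\ell_k)^2\le\|w\|^2(-\partial_v^2\ell_k)$. Hence
$$\sum_ku_k(\partial_w\partial_v\ell_k)^2\le\|w\|^2I,\qquad \sum_ku_k(\partial_w\ell_k\,\partial_v\ell_k)^2\le4\|w\|^2I .$$
Now (2) and (3) follow from
$$\partial_w\partial_v\psi_k=\psi_k\big(\tfrac12\partial_w\partial_v\ell_k+\tfrac14\partial_w\ell_k\,\partial_v\ell_k\big),\qquad \partial_v^2u_k=u_k\big(\partial_v^2\ell_k+(\partial_v\ell_k)^2\big).$$
The last identity also gives $\sum_k|\partial_v^2u_k|\le2I$. This proves (4), because $\partial_w\partial_v^2F=\sum_kw_k\partial_v^2u_k$. Finally, (5) follows from (2) by Gronwall's inequality. ∎

### 2.2 One replacement

For a random vector $V$, write $\operatorname{Var}V=E|V-EV|^2$.

**Lemma 5.** Let $\xi$ be centered with $\|\xi\|\le b=1/25$, and let $G\sim N(0,\operatorname{Cov}\xi)$. For $F\in\mathcal F$ and every $x$,
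$$|EF(x+\xi)-EF(x+G)|\le\tfrac12\operatorname{Var}\psi(x+\xi).$$

*Proof.* For $0\le t\le1$, put $F_t=EF(\cdot+\sqrt t\,G)\in\mathcal F$ and $\psi_t=\sqrt{\nabla F_t}$. Let
$$J=\max_{0\le t\le1}E|\partial_\xi\psi_t(x)|^2<\infty .$$
With $\xi'$ an independent copy of $\xi$, the heat equation reads $\partial_tF_t=\frac12E\partial_{\xi'}^2F_t$.

Put $\phi(t)=EF_t(x+a\xi)$, where $a=\sqrt{1-t}$. Since $E\xi=0$,
$$2\phi'(t)=E\big[\partial_{\xi'}^2F_t(x+a\xi)-\partial_{\xi'}^2F_t(x)\big]-\int_0^1E\big[\partial_\xi^2F_t(x+sa\xi)-\partial_\xi^2F_t(x)\big]\,ds .$$
By (4) and (5),
$$|\phi(1)-\phi(0)|\le6be^{4b}J\le0.3\,J.\tag{6}$$

It remains to bound $J$. Taylor's formula, (2) and (5) give
$$|\psi_t(x+\xi)-\psi_t(x)-\partial_\xi\psi_t(x)|\le be^{2b}|\partial_\xi\psi_t(x)| .$$
The heat equation, (3) and (5) give
$$|\partial_t\psi_t(x+\xi)|\le\tfrac32be^{2b}\sqrt J .$$
The vector $\partial_\xi\psi_t(x)$ is centered. The triangle inequality for the seminorm $\sqrt{\operatorname{Var}}$ therefore yields
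$$\sqrt J\le\sqrt{\operatorname{Var}\psi_0(x+\xi)}+\tfrac52be^{2b}\sqrt J .$$
Since $\frac52be^{2b}\le\frac19$, we get $J\le(9/8)^2\operatorname{Var}\psi(x+\xi)$. Insert this in (6). ∎

### 2.3 Summing the errors

Let $Z_i\sim N(0,\operatorname{Cov}\xi_i)$ be independent. For a positive probability vector $\mu$, define
$$f_i(x)=Ef\Big(x+\sum_{j>i}Z_j\Big),\qquad f_i^*(\mu)=\sup_x\{\langle\mu,x\rangle-f_i(x)\}.$$
Thus $f_n=f$ and $f_0(0)=Ef(Z)$. Let $D(\mu\,\|\,\nu)=\sum_k\mu_k\log(\mu_k/\nu_k)$, and recall that $|\sqrt\mu-\sqrt\nu|^2\le D(\mu\,\|\,\nu)$. We need three facts.

**(a)** If $V$ is centered and integrable, then every positive probability vector $\mu$ is a gradient of $F=Ef(\cdot+V)$. Indeed, $F(x)-\langle\mu,x\rangle$ is unchanged when a constant is added to all coordinates. By Jensen's inequality it is at least $\min y_k+(\min\mu_k)(\max x_k-\min x_k)$. So it attains its minimum.

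**(b)** For every $z$,
$$f_i^*(\mu)\ge\langle\mu,z\rangle-f_i(z)+D(\mu\,\|\,\nabla f_i(z)).$$
Indeed, with $u=\nabla f_i(z)$, Jensen's inequality gives $f_i(z+v)-f_i(z)\le\log\sum_ku_ke^{v_k}$. Take $v_k=\log(\mu_k/u_k)$ and use $x=z+v$ in the definition of $f_i^*$.

**(c)** Let $(\mu_i)_{i=0}^n$ be a martingale of positive probability vectors for the filtration of the $\xi_i$. Then
$$\sum_iE\langle\mu_i,\xi_i\rangle=E\langle\mu_n,W\rangle,\qquad \sum_iED(\mu_i\,\|\,\mu_{i-1})\le\log p .$$
The second sum telescopes to the entropy of $\mu_0$ minus the expected entropy of $\mu_n$.

Write $E_i$ for expectation given $\xi_1,\dots,\xi_i$.

*Upper bound in (1).* Take $\mu_i=E_i\nabla f(W)$. Given the first $i-1$ summands, use (a) to choose $x$ with $\nabla f_{i-1}(x)=\mu_{i-1}$. Put $\nu=\nabla f_i(x+\xi_i)$. Lemma 5 gives
$$E_{i-1}f_i(x+\xi_i)-f_{i-1}(x)\le\tfrac12E_{i-1}|\sqrt\nu-\sqrt{\mu_{i-1}}|^2\le E_{i-1}\big[D(\mu_i\,\|\,\nu)+D(\mu_i\,\|\,\mu_{i-1})\big].$$
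Apply (b) with $\mu=\mu_i$ and $z=x+\xi_i$. The terms $D(\mu_i\,\|\,\nu)$ cancel. Since $\langle\mu_{i-1},x\rangle-f_{i-1}(x)=f_{i-1}^*(\mu_{i-1})$, we obtain
$$E_{i-1}f_i^*(\mu_i)\ge f_{i-1}^*(\mu_{i-1})+E_{i-1}\big[\langle\mu_i,\xi_i\rangle-D(\mu_i\,\|\,\mu_{i-1})\big].$$
Sum over $i$ and use (c):
$$Ef(W)=E[\langle\mu_n,W\rangle-f_n^*(\mu_n)]\le-f_0^*(\mu_0)+\log p\le f_0(0)+\log p .$$

*Lower bound in (1).* Now start from $\mu_0=\nabla f_0(0)$. Given the past, use (a) to choose $x$ with $E_{i-1}\nabla f_i(x+\xi_i)=\mu_{i-1}$, and set $\mu_i=\nabla f_i(x+\xi_i)$. This defines a martingale, and $f_i^*(\mu_i)=\langle\mu_i,x+\xi_i\rangle-f_i(x+\xi_i)$. Lemma 5 and the definition of $f_{i-1}^*$ give
$$E_{i-1}f_i^*(\mu_i)\le f_{i-1}^*(\mu_{i-1})+E_{i-1}\big[\langle\mu_i,\xi_i\rangle+\tfrac12D(\mu_i\,\|\,\mu_{i-1})\big].$$
Hence
$$Ef(W)\ge E[\langle\mu_n,W\rangle-f_n^*(\mu_n)]\ge-f_0^*(\mu_0)-\tfrac12\log p=f_0(0)-\tfrac12\log p .$$
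This proves (1) and Theorem 2. ∎

## 3. Rectangles and the bootstrap

We use three known facts about a centered Gaussian vector $Z\in\mathbb R^p$ with variances at least $c>0$.

- **Nazarov's inequality** [3, Lemma A.1]. Moving all faces of a rectangle outward by $s$ increases its probability by at most $Cs\sqrt{\log 2p}$.
- **Gaussian comparison** [5, Proposition 2.1]. If another centered Gaussian vector has covariance entries within $\delta$ of those of $Z$, their rectangle probabilities differ by at most $C\sqrt\delta\log 2p$.
- **Anderson's inequality.** If $A$ is convex and symmetric about zero, then $P(Z+x\in A)\le P(Z\in A)$ for every $x$.

*Proof of Corollary 3.* Write $A=\{M\le0\}$, where $M(x)$ is a maximum of at most $2p$ functions of the form $\pm x_k+\text{constant}$. Then $(M(x)-t)_+$ is a maximum of $p'\le2p+1$ such functions, one of them constant. Theorem 2, applied to the corresponding coordinates of $(0,\xi_i,-\xi_i)$, gives
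$$|E(M(W)-t)_+-E(M(Z)-t)_+|\le50\,b\log p'.\tag{7}$$
For $s>0$ and real $x$,
$$1_{\{x>s\}}\le\frac{x_+-(x-s)_+}s\le1_{\{x>0\}}\le\frac{(x+s)_+-x_+}s\le1_{\{x>-s\}}.\tag{8}$$
By Nazarov's inequality, the first error in the corollary is at most $Cb\log(2p)/s+Cs\sqrt{\log 2p}$. Choose $s=\sqrt b\,(\log 2p)^{1/4}$.

For the bootstrap, put $\Phi=E^*(M(W^*)-t)_+$, and let $\varepsilon_i$ be independent random signs. Apply (7) to $\sum\varepsilon_i\xi_i$ twice, once conditionally on the data and once unconditionally. The Gaussian counterparts are $W^*$ and $Z$, so
$$|E\Phi-E(M(Z)-t)_+|\le100\,b\log p' .$$

To bound the variance of $\Phi$, let $\Phi_i$ be $\Phi$ with $\xi_i$ omitted. Let $\hat k$ be the first index attaining the maximum that defines $(M(W^*)-t)_+$. Jensen's inequality, and evaluation of the other maximum at $\hat k$, give
$$0\le\Phi-\Phi_i\le b\,E^*\big|E^*(g_i\mid\hat k)\big| .$$
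For an event $B$ and $v=E^*(g\mid B)$, we have
$$e^{|v|^2}\le E^*(e^{\langle v,g\rangle}\mid B)\le e^{|v|^2/2}/P^*(B).$$
This is the standard bound $|v|^2\le2\log(1/P^*(B))$. Averaging it over the events $\{\hat k=k\}$ shows that $\sum_i(\Phi-\Phi_i)^2\le2b^2\log p'$. By the Efron–Stein inequality, $\operatorname{Var}\Phi\le2b^2\log p'$.

Use these bias and variance bounds at $t=-s,0,s$ in (8), with the same $s$. This proves the second assertion. ∎

For polynomial moments we also need a dimension-free form of anti-concentration.

**Lemma 6.** Let $Z$ be centered Gaussian with variances in a fixed interval $[c,C]\subset(0,\infty)$, and fix $r\ge1$. For $t,\eta\ge0$ and $h\in[0,\infty)^p$, put $\delta_k=\eta+(1+t)h_k$. Then
$$P(|Z_k|\le t+\delta_k\ \forall k)-P(|Z_k|\le t-\delta_k\ \forall k)\le C'\big(\eta\sqrt{\log 2p}+\|h\|_r\big),$$
where $\|h\|_r$ is the $\ell_r$ norm and $C'$ depends only on $c,C,r$.

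*Proof.* Nazarov's inequality reduces the claim to $\eta=0$. We may assume $\|h\|_r\le1/2$ and $h_1\ge h_2\ge\cdots$.

Let $M_j=\max\{|Z_k|:2^j\le k<2^{j+1}\}$. Its density at $x\ge0$ is at most $C'\sqrt{j+1}$ by Nazarov's inequality, and at most $C'2^je^{-c'x^2}$ by a union bound. It is therefore at most $C'(j+1)/(1+x)$.

On the $j$th block, $h_k\le2^{-j/r}\|h\|_r$. So the difference of the two events implies $|M_j-t|\le(1+t)2^{-j/r}\|h\|_r$ for some $j$. On that interval $1+x\ge(1+t)/2$. The total probability is at most $C'\|h\|_r\sum_{j\ge0}(j+1)2^{-j/r}$. ∎

## 4. Sufficiency in Theorem 1

It suffices to consider an arbitrary sequence of laws in $\mathcal P$. Put $L=\log(np)$. If $S^{\mathcal G}$ and $\bar g_{\mathcal G}$ denote the sum of the $\xi_i$ and the average of the $g_i$ over a sample $\mathcal G$, then
$$S^*=\sum_ig_i\xi_i-\sum_{\mathcal G}\bar g_{\mathcal G}S^{\mathcal G},\qquad s_k^2=\sum_i\xi_{ik}^2-\sum_{\mathcal G}\frac{(S_k^{\mathcal G})^2}{\#\mathcal G}.\tag{9}$$

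**Proposition 7.** Suppose that, possibly on an extended probability space, $\xi_i=\zeta_i+R_i+H_i$. Put $\beta=\max_k\sum_i|R_{ik}|$ and $h_k=\sum_i|H_{ik}|$. Assume:

1. The $\zeta_i$ are independent and centered, $\|\zeta_i\|\le b$, and $bL^{3/2}\to0$. The variances $v_k=\sum_iE\zeta_{ik}^2$ are bounded away from $0$ and $\infty$.
2. $\beta\sqrt L=o_P(1)$.
3. Either $H=0$, or $H$ is independent of $\zeta$, $bL^2\to0$, and $\|h\|_r=o_P(1)$ for a fixed $r>2$.

Then $\limsup P(T>\hat c)\le\alpha$. If also $\beta\sqrt{L\log n}=o_P(1)$, then $P(T>\hat c)\to\alpha$.

*Proof.* For the studentized test, rescale the columns so that $v_k=1$. Let $W=\sum\zeta_i$, $W^*=\sum g_i\zeta_i$ and $Z\sim N(0,\operatorname{Cov}W)$. Fix $q\in(0,1)$ and choose $t=O(\sqrt L)$ with $P(\|Z\|\le t)=q$. We include the auxiliary variables in the conditioning for $P^*$.

*The statistic.* Assumption 1 forces $L^3=o(n)$. Bernstein's inequality gives
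$$\|S^{\mathcal G}\|=O_P(\sqrt L),\qquad \max_k\Big|\sum_i\zeta_{ik}^2-v_k\Big|=O_P(b\sqrt L+b^2L)=o_P(1/L).$$
Also $|\sum_i(\xi_{ik}^2-\zeta_{ik}^2)|\le2b(\beta+h_k)+(\beta+h_k)^2$. By (9), $|s_k^2-v_k|\le h_k+o_P(1/L)$ uniformly in $k$. Hence there is a deterministic $\eta=o(L^{-1/2})$ such that, with probability tending to one,
$$|S_k-W_k|+t|d_k-1|\le\eta+(1+t)h_k\quad\text{for all }k.\tag{10}$$
On this event, $\{T\le t\}$ lies between two rectangle events for $W$ whose faces depend only on $H$. Condition on $H$ and apply Corollary 3 and Lemma 6 to get
$$P(T\le t)\to q.\tag{11}$$

*The critical value.* The centering term of $S^*$ in (9) has norm $O_P(\sqrt{L/n})$, so it is negligible by Nazarov's inequality.

Let $\Gamma=\sum_ig_i'(R_i+H_i)$, with new independent standard normal multipliers $g_i'$. The conditional covariances of $\sum g_i\xi_i$ and $W^*+\Gamma$ differ entrywise by at most $2b(\beta+\|h\|)=o_P(L^{-2})$. By Gaussian comparison,
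$$P^*(T^*\le t)=P^*(|W_k^*+\Gamma_k|\le td_k\ \forall k)+o_P(1).\tag{12}$$
By Anderson's inequality, deleting $\Gamma$ can only increase the probability on the right. Then (10), Lemma 6 applied conditionally to $W^*$, and Corollary 3 give
$$P^*(T^*\le t)\le P^*(\|W^*\|\le t)+o_P(1)=q+o_P(1).$$
For $q<1-\alpha$ this shows $P(\hat c\ge t)\to1$. By (11), $\limsup P(T>\hat c)\le1-q$. Letting $q\uparrow1-\alpha$ proves the first claim.

For the second claim, use
$$|\Gamma_k|\le\beta\max_i|g_i'|+\Big|\sum_ig_i'H_{ik}\Big| .$$
The first term is now $o_P(L^{-1/2})$. The vector of second terms has $\ell_r$ norm $o_P(1)$, since $E^*|\sum_ig_i'H_{ik}|^r\le Ch_k^r$. Condition on $g'$ in (12) and apply Lemma 6. This gives $P^*(T^*\le t)=q+o_P(1)$. For $q>1-\alpha$ we get $P(\hat c\le t)\to1$, and hence $\liminf P(T>\hat c)\ge1-q$. Let $q\downarrow1-\alpha$. ∎

We now construct the decomposition for each class.

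**Class (B).** Take $\zeta=\xi$, $R=H=0$ and $b=C/\sqrt n$.

**Class (M2).** Let $U_{ik}$ be the standardized observations, and let $\tau^\gamma=(8/K_1)\log n$. Take $H=0$, and let $\zeta_{ik}$ be $\xi_{ik}1_{\{|U_{ik}|\le\tau\}}$ minus its mean. Then $b=C\tau/\sqrt n$, and $v_k=\sum_iE\xi_{ik}^2+o(1)$ uniformly in $k$. Each (M2) condition in the table implies $bL^{3/2}\to0$.

Put $Q_k=\sum_i|U_{ik}|^\gamma1_{\{|U_{ik}|>\tau\}}$. We have
$$Ee^{K_1Q_k/2}\le(1+K_2n^{-4})^N\le C,$$
so $\max_kQ_k=O_P(L)$. The sum $\sum_i|U_{ik}|1_{\{|U_{ik}|>\tau\}}$ has mean $O(n^{-3})$. It is at most $Q_k^{1/\gamma}$ if $\gamma<1$, and at most $\tau^{1-\gamma}Q_k$ if $\gamma\ge1$. Thus
$$\beta=O_P(L^{1/\gamma}/\sqrt n)\quad(\gamma<1),\qquad \beta=O_P(bL/\log n)\quad(\gamma\ge1).$$
For $\gamma<1$, the two requirements on $\beta$ in Proposition 7 follow from the two respective conditions in the table. For $\gamma\ge1$, both follow from $bL^{3/2}\to0$.

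**Class (M1).** Here $L\asymp\log n$. We use conditional truncation, as in [8], but keep the large entries separately. Let
$$\tau=L^{-3},\qquad I=\{i:\|\xi_i\|>\tau\},\qquad H_{ik}=\xi_{ik}1_{\{|\xi_{ik}|>\tau\}} .$$
By Markov's inequality, $\pi:=\max_iP(i\in I)\le CL^{3r}/n$.

For $i\notin I$ put $\xi_i'=\xi_i$. For $i\in I$ let $\xi_i'$ be an independent draw from the law of $\xi_i$ given $i\notin I$. The $\xi_i'$ are independent, and their joint conditional law does not depend on $I$ or $H$. So $\zeta_i=\xi_i'-E\xi_i'$ defines an array independent of $H$, with $b=2\tau$ and $bL^2\to0$.

Hölder's inequality gives
$$E|\xi_{ik}|^j1_{\{i\in I\}}\le Cn^{-j/2}\pi^{1-j/r},\qquad j=1,2 .$$
It follows that $v_k=\sum_iE\xi_{ik}^2+o(1)$. The remainders
$$R_i=1_{\{i\in I\}}(\xi_i-H_i-\xi_i')+E\xi_i'$$
are independent and satisfy
$$|R_{ik}|\le3\tau,\qquad \sum_iE|R_{ik}|\le C\sqrt n\,\pi^{1-1/r}=o(\tau).$$
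Since $e^x\le1+2x$ on $[0,1]$, we get $E\exp(\sum_i|R_{ik}|/(3\tau))\le C$. Therefore $\beta=O_P(\tau L)=O_P(L^{-2})$, and $\beta\sqrt{L\log n}=o_P(1)$.

The probability that some column of $H$ has two nonzero entries is at most $Cp(n^{1-r/2}\tau^{-r})^2\to0$. Outside that event, $\|h\|_r^r\le\sum_{i,k}|\xi_{ik}|^r$, whose mean is $O(pn^{1-r/2})=o(1)$. Proposition 7 gives exactness. ∎

## 5. Necessity in Theorem 1

Suppose a condition in the table fails. Pass to a subsequence on which $p$ (for (M1)) or $\log p$ (otherwise) is at least $c_0$ times the stated threshold, with $c_0>0$. Duplicating coordinates changes none of the tests, so it suffices to give examples of dimension at most $p$.

The examples are rare perturbations of a common component, a device also used in [11].

### 5.1 The common construction

Index the coordinates by $(j,k,\pm)$, with $j\le p_1$ and $k\le p_2$. Let
$$X_{i,(j,k,\pm)}=B_{ij}\pm\lambda\eta_iV_{ik}.$$
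The $B_{ij}$ are random signs, the $\eta_i$ are Bernoulli$(\theta/n)$, and the $V_i$ are symmetric random vectors in $\{-1,0,1\}^{p_2}$. All are independent. A second sample, if present, has the same form with $\lambda=0$. Call row $i$ *active* if $\eta_i=1$, and let $\nu$ be the number of active rows.

Let $\pi=P(\eta_iV_{ik}\ne0)$. In every example $\lambda^2\pi\to0$, so the variances lie in $[1,1+o(1)]$. Multiplying all observations by $\sigma_-$ then meets the variance constraint without changing the tests. Condition (M2) holds for large $n$ provided that
$$\pi\exp\{K_1(1+\lambda)^\gamma\}\to0.\tag{13}$$

Put $a=w_1\lambda$ and $\rho_i=a\eta_iV_i$ for $i\le n$. Define
$$M=\Big\|\sum_{i\le N}w_iB_i\Big\|,\quad M^*=\Big\|\sum_{i\le N}g_iw_iB_i\Big\|,\quad D=\Big\|\sum_{i\le n}\rho_i\Big\|,\quad D^*=\Big\|\sum_{i\le n}g_i\rho_i\Big\| .$$

If $p_1=1$, let $\kappa=1$ and $u_n=0$, and let $F_0$ be the distribution function of $|g_1|$. If $p_1\to\infty$, let $\kappa=\sqrt{2\log p_1}$ and let $F_0$ be the Gumbel distribution function. In that case let $u_n\sim\kappa$ be the classical centering for the maximum of $p_1$ independent absolute standard normals.

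In both cases $F_0$ is Lipschitz and has positive derivative at $z=F_0^{-1}(1-\alpha)$. If $\log p_1=o(n^{1/3})$, Corollary 3 gives, for every $x$,
$$P(\kappa(M-u_n)\le x)\to F_0(x),\qquad P^*(\kappa(M^*-u_n)\le x)\to_PF_0(x).\tag{14}$$

All the examples satisfy $\max_k\sum_i|\rho_{ik}|=O_P(1/\kappa)$ and $\kappa^4=o(n)$. Because both signs $\pm$ are present, (9) gives
$$\|S\|=M+D,\qquad \|S^*\|=M^*+D^*+o_P(1/\kappa),$$
$$s_{(j,k,\pm)}^2=1+\sum_i\rho_{ik}^2+o_P(\kappa^{-2})\quad\text{uniformly}.\tag{15}$$
If $\max_k\sum_i\rho_{ik}^2=o_P(\kappa^{-2})$, studentization thus changes $T$ and $T^*$ only by $o_P(1/\kappa)$.

Outside class (M1), let $\ell$ be $c_0/3$ times the relevant threshold for $\log p$. Unless stated otherwise, take $p_1=p_2=\lfloor e^\ell\rfloor$. Below, $\varepsilon>0$ is a sufficiently small constant.

### 5.2 Over-rejection under (M2) with $\gamma\ge1$, and under (B)

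Let $V_i$ be uniform on $\{\pm1\}^{p_2}$, and take $\theta=\ell/2$ and $a=\varepsilon/(\kappa\theta)$. Under (M2),
$$\lambda\le C\varepsilon(\log n)^{1/\gamma},\qquad \pi\le n^{-2/3},$$
so (13) holds.

We have $\nu/\theta\to_P1$. Given $\nu\le\ell$, the probability that no column equals $+1$ on all active rows is at most $\exp(-p_22^{-\ell})\to0$. Hence
$$\kappa D\to_P\varepsilon,\qquad \kappa D^*\le\kappa a\sum_{i\text{ active}}|g_i|\to_P\varepsilon\sqrt{2/\pi}.$$
Studentization is negligible because $\kappa^2a^2\nu\to_P0$. By (14) and (15),
$$\liminf P(T>\hat c)\ge1-F_0\big(z-(1-\sqrt{2/\pi})\varepsilon\big)>\alpha .$$

Under (B), use the same $V_i$, $p_2$ and $\theta$. Take $\lambda=K-1$ and $p_1=\lfloor\exp(\delta n^{1/3})\rfloor$, for a small constant $\delta>0$. Along a further subsequence, $\kappa a\theta\to\varepsilon\asymp\delta^{1/2}$. Corollary 3 now gives (14) up to errors $C\delta^{3/4}+o_P(1)$. The same argument yields
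$$\liminf P(T>\hat c)\ge\alpha+c\delta^{1/2}-C\delta^{3/4},$$
with $c,C$ independent of $\delta$. This exceeds $\alpha$ for small $\delta$.

### 5.3 Over-rejection under (M1), and under (M2) with $\gamma<1$

Let $V_i$ be a uniformly chosen signed coordinate vector. Take $\theta=1/10$ and $a=\varepsilon/\kappa$, so that $\pi=\theta/(np_2)$.

Under (M1), take $p_1=1$ and $p_2=\lfloor p/2\rfloor$. Then $\lambda^r\pi\le C\varepsilon^r$, so (M1) holds by Minkowski's inequality. Under (M2), $\ell\asymp n^{\gamma/(2+\gamma)}$ gives $\lambda\le C\varepsilon\ell^{1/\gamma}$, so (13) holds.

The count $\nu$ converges in law to Poisson$(\theta)$ and is independent of $M$. With probability tending to one, the active rows use distinct columns. On that event,
$$\kappa D=\varepsilon1_{\{\nu\ge1\}},\qquad \kappa D^*=\varepsilon\max_{i\text{ active}}|g_i| .$$
Deleting the active rows changes $M^*$ by $O_P(n^{-1/2})$ and makes it conditionally independent of $D^*$.

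Let $A_j=\max_{i\le j}|g_i|$, with $A_0=0$. Define $z_j=z_j(\varepsilon)$ by
$$EF_0(z_j-\varepsilon A_j)=1-\alpha .$$
For either statistic, (14) and (15) imply
$$\kappa(\hat c-u_n)\le z_\nu+o_P(1),\qquad T\ge\frac{M+D}{1+a^2}-o_P(1/\kappa).$$
Also $a^2(\kappa u_n+z_\nu)\le\varepsilon^2(1+|z_\nu|)+o(1)$. Therefore, with $\nu$ now exactly Poisson$(\theta)$,
$$\liminf P(T>\hat c)\ge\Pi(\varepsilon):=E\Big[1-F_0\big(z_\nu-\varepsilon1_{\{\nu\ge1\}}+\varepsilon^2(1+|z_\nu|)\big)\Big].$$

Clearly $\Pi(0)=\alpha$. Since $F_0$ is Lipschitz and $F_0'(z)>0$, we have $0\le z_j-z\le C\varepsilon j$ whenever $\varepsilon j\le c$. For fixed $j$, the defining equation then gives $z_j=z+\varepsilon EA_j+o(\varepsilon)$.

The integrand in $\Pi$ differs from $\alpha$ by at most $C\varepsilon(1+\nu)$; when $\varepsilon\nu>c$, this is trivial. Dominated convergence and $EA_j\le j\sqrt{2/\pi}$ give
$$\Pi'(0+)=F_0'(z)\{P(\nu\ge1)-EA_\nu\}\ge F_0'(z)\{1-e^{-\theta}-\theta\sqrt{2/\pi}\}>0 .$$
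Here, as in Section 5.2, $\sqrt{2/\pi}$ denotes the constant $E|g_1|$. Thus $\Pi(\varepsilon)>\alpha$ for small $\varepsilon$, and validity fails.

### 5.4 Under-rejection under (M2) with $\gamma<1$

It remains to show that exactness already fails when $\ell\asymp(n/\log n)^{\gamma/(2+\gamma)}$. Keep the $V_i$ of Section 5.3, make every row of the first sample active, and take $a=\varepsilon/(\kappa\sqrt{\log n})$. Then $\pi=1/p_2$ and $\lambda\le C\varepsilon\ell^{1/\gamma}$, so (13) holds.

Since $n^2/p_2\to0$, the rows use distinct columns with probability tending to one. On that event,
$$\kappa D=\frac{\varepsilon}{\sqrt{\log n}}\to0,\qquad \kappa D^*=\frac{\varepsilon\max_{i\le n}|g_i|}{\sqrt{\log n}}\to_P\sqrt2\,\varepsilon .$$
Studentization is negligible because $\kappa a\to0$. By (14) and (15),
$$P(T>\hat c)\to1-F_0(z+\sqrt2\,\varepsilon)<\alpha .$$
This completes the proof of Theorem 1. ∎
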